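\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fma}{\textsc{$k$-Failure Matching Augmentation}}

\title{Securing Matchings Against Many Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to add as few edges as possible to an $n$-vertex graph so that a perfect matching survives the deletion of any $k$ edges. Hommelsheim, M\"uhlenthaler and Schaudt gave a logarithmic approximation for bipartite graphs and $k=1$, and they proposed to study larger $k$. We give an $O(k\log n)$-factor approximation algorithm with running time $n^{O(k)}$. It works for every $k$, on bipartite and on general graphs. We also prove that both occurrences of $k$ are optimal up to a factor $k^{o(1)}$. For every fixed $k$ it is NP-hard to achieve the factor $k^{1-o(1)}\ln n$. Under the Exponential Time Hypothesis, no approximation factor at all can be achieved in time $f(k)\,n^{k^{1-\varepsilon}}$. Both lower bounds hold on bipartite graphs and rest on an isoperimetric inequality for products of multiplicity codes.
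\end{abstract}

\section{Introduction}

A graph is \emph{$k$-robust} if it has a perfect matching after the deletion of any set of at most $k$ edges. Think of the edges as the admissible assignments of tasks to machines, or as the pairs of employees who can work as a team. Then $k$-robustness says that a complete assignment remains possible when $k$ options become unavailable at once. If a given system lacks this property, we would like to establish it by creating few new options.

Hommelsheim, M\"uhlenthaler and Schaudt~\cite{HMS} studied this task for $k=1$ on bipartite graphs with a perfect matching. Their main theorem reduces it to two covering problems, by way of the strong connectivity augmentation algorithm of Eswaran and Tarjan~\cite{ET}. It yields a $\log_2 n$-factor approximation, which they show to be optimal up to a constant factor. They name a constant number of failures as the next case to consider. Their reduction uses that a bipartite graph is $1$-robust exactly if every vertex of an auxiliary digraph lies on a cycle. This description is specific to one failure and to bipartite graphs, and we take a different route.

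\paragraph*{Our Contribution}
We consider the following problem.
\begin{quote}
\fma\\
\textbf{instance:} A host graph $K$ on $n$ vertices that is either complete or complete bipartite with sides of equal size, and a spanning subgraph $G$ of $K$.\\
\textbf{task:} Find a smallest set $L\subseteq E(K)\setminus E(G)$ such that $G+L$ is $k$-robust.
\end{quote}
Depending on $K$, we speak of the \emph{general} and the \emph{bipartite variant}. New edges may fail as well. We assume that $K$ is $k$-robust, since there is no solution otherwise. We do not assume that $G$ has a perfect matching.

For both variants and all $k\ge1$ we obtain the approximation factor $(4k-2+o(k))\ln n$ in time $n^{O(k)}$, where the error term refers to $n\to\infty$ (Theorem~\ref{thm:alg}). Thus the logarithmic guarantee of~\cite{HMS} extends to any fixed number of failures and to arbitrary graphs. In the case treated there, their leading constant remains the better one. Our algorithm first completes a small part of the graph, which we call a hub. Once the hub is present, it suffices to cover the vertices outside of it. This is a matroid condition, and a greedy algorithm can meet it by adding edges to the hub.

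One might hope for a factor $O(\log n)$ with a constant independent of $k$, or at least for $O(k+\log n)$. We rule out both. For every fixed $k$ it is NP-hard to achieve the factor $g(k)\ln n$, where
\[
g(k)=k\cdot 2^{-O(\sqrt{\log k\,\log\log k})}=k^{1-o(1)}
\]
(Theorem~\ref{thm:hard}). This holds even if $G$ is bipartite and already $(k-1)$-robust. So the best factor attainable in polynomial time is $k^{1-o(1)}\ln n$, unless $\mathrm{P}=\mathrm{NP}$. The running time is nearly optimal too. Under the Exponential Time Hypothesis (ETH), one cannot even recognize $k$-robust bipartite graphs in time $f(k)\,n^{k^{1-\varepsilon}}$ (Theorem~\ref{thm:eth}).

Both lower bounds use a graph in which a successful attack by $k$ deletions encodes $k^{1-o(1)}$ independent choices, and in which every successful attack has to make all of these choices. The second requirement is the difficult one, because an attack may concentrate on a small, dense part of the graph. We use an error-correcting code to ensure that no such part exists.

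\paragraph*{Related work}
We know of no earlier approximation guarantee for $k\ge2$ or for the general variant. Belabbas, Chen and Zelazo~\cite{BCZ} pose the augmentation problem for $k$ failures in the language of sparsity patterns. They solve a different version by network flows, in which $k+1$ edge-disjoint matchings are required. B\'erczi et al.~\cite{BIKY} study the augmentation of a bipartite graph to a DM-irreducible one. With costs on the new edges, already the case $k=1$ is as hard as \textsc{Directed Steiner Forest}~\cite{HMS}. We consider unit costs only.

A graph is $k$-robust if and only if its matching preclusion number exceeds $k$. Computing this number is NP-hard~\cite{Dourado,LMMP}, and matching interdiction is W[1]-hard in the number of deleted edges~\cite{GS}.

Several of our tools come from earlier work. The greedy analysis follows that of submodular covering~\cite{Wolsey}. Adding up rank deficiencies over failure scenarios is familiar from bulk-robust optimization~\cite{ASZ}. Padding a Hall violator with common neighbors is an idea from the reduction of \textsc{Clique} to \textsc{Hall Set}~\cite{GKOSS}. Finally, Lemma~\ref{lem:jets} is a version of the theorem of Kalev and Ta-Shma~\cite{KT} that multiplicity codes are lossless expanders, which builds on~\cite{GUV,Kopparty}. We prove the version that we need by their method.

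\paragraph*{Notation}
Graphs are simple. We write $V=V(K)$ and $[d]=\{1,\dots,d\}$, and $\OPT$ denotes the size of an optimal solution. The graph $G-F$ arises from $G$ by deleting those edges of $F$ that are present in $G$. A matching \emph{covers} the ends of its edges and \emph{misses} all other vertices. Constants hidden in $O_k(\cdot)$ may depend on $k$. All other hidden constants are absolute.

\paragraph*{Organization of the Paper}
Section~\ref{sec:hub} introduces hubs, and Section~\ref{sec:alg} contains the algorithm. In Section~\ref{sec:gadget} we build the gadget from which Section~\ref{sec:hard} derives the lower bounds. Section~\ref{sec:concl} states what remains open. Two auxiliary lemmas are proved in the appendix.

\section{Robust Matchings and Hubs}\label{sec:hub}

The graph $K_{h,h}$ has $h$ edge-disjoint perfect matchings. This gives the following fact.

\begin{fact}\label{fact:complete}
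If $h\ge k+1$, then $K_{h,h}$ and $K_{2h}$ are $k$-robust.
\end{fact}

Let $M$ be a perfect matching of $K$ and let $q\ge4k$. A \emph{hub} is the set $H$ of the $2q$ ends of $q$ edges of $M$. Throughout this section, $G'$ is a spanning subgraph of $K$ that contains $G$, $M$ and $K[H]$. Moreover, $F\subseteq E(K)$ is a set of at most $k$ edges. The \emph{deficiency} $\df(J)$ of a graph $J$ on $V$ is the least number of vertices of $V\setminus H$ that a matching of $J$ misses. It can be computed by a maximum-weight matching algorithm.

We first observe that only a small part of the hub is ever needed.

\begin{lemma}\label{lem:few}
We have $\df(G'-F)\le2k$. Moreover, for every matching $N$ of $G'-F$ there is a matching $N'$ of $G'-F$ that covers every vertex of $V\setminus H$ covered by $N$, and that covers at most $2k$ vertices of $H$.
\end{lemma}

The proof is an exchange argument and is given in the appendix. As a consequence, we may disregard the hub when we look for a perfect matching.

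\begin{lemma}\label{lem:zero}
If $\df(G'-F)=0$, then $G'-F$ has a perfect matching.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few}, some matching of $G'-F$ covers $V\setminus H$ and at most $2k$ vertices of $H$. The number of missed vertices is even and at least $2q-2k\ge2(k+1)$. In the bipartite variant, half of them lie on each side. Since $G'$ contains $K[H]$, Fact~\ref{fact:complete} shows that they can be matched among themselves in $G'-F$.
\end{proof}

Every vertex outside $H$ has the same number $h$ of neighbors in $H$ in the host graph, namely $h=q$ or $h=2q$. Fix an optimal solution $L^*$, and let $R$ be the set of vertices of $V\setminus H$ that are incident to $L^*$. The next lemma shows that many edges between $R$ and the hub are useful.

\begin{lemma}\label{lem:progress}
Let $\delta=\df(G'-F)$. At least $\delta(h-3k)$ of the $h|R|$ edges $e$ of $K$ between $R$ and $H$ satisfy $\df((G'+e)-F)\le\delta-1$.
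\end{lemma}
\begin{proof}
The graph $(G+L^*)-F$ has a perfect matching. Removing the edges of $L^*$ from it leaves a matching of $G'-F$ that covers $V\setminus(H\cup R)$.

The subsets of $V\setminus H$ that can be covered by a matching of $G'-F$ are the independent sets of a matroid~\cite{EF}. Its rank is $|V\setminus H|-\delta$. We extend $V\setminus(H\cup R)$ to a basis and obtain a matching $N$ that misses exactly $\delta$ vertices of $V\setminus H$, all of them in $R$. By Lemma~\ref{lem:few} we may assume that $N$ covers at most $2k$ vertices of $H$.

Let $v$ be one of the $\delta$ missed vertices. At least $h-3k$ of its $h$ host neighbors $w\in H$ are missed by $N$ and satisfy $vw\notin F$. For each of them, the matching $N+vw$ misses only $\delta-1$ vertices of $V\setminus H$.
\end{proof}

\section{Augmentation Against $k$ Failures}\label{sec:alg}

We now prove our algorithmic result.

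\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $k\ge1$ and an instance of either variant of \fma, computes in time $n^{O(k)}$ a solution of size at most
\[
\bigl((4k-2)\ln n+O(k\ln^{2/3}n)\bigr)\cdot\OPT .
\]
\end{theorem}
\begin{proof}
We can test $k$-robustness in time $n^{O(k)}$. We first try all sets of at most $k$ new edges and return a smallest feasible one if there is any. So assume that $\OPT>k$. Let $\lambda=\lceil\ln^{1/3}n\rceil+3$ and $q=\lambda k$. Then
\begin{equation}\label{eq:hubcost}
2q^2\le 2\lambda^2k\cdot\OPT=O(k\ln^{2/3}n)\cdot\OPT .
\end{equation}
If $n\le2q$, we add all missing edges, of which there are at most $2q^2$. Assume that $n>2q$.

We extend a maximum matching of $G$ to a perfect matching $M$ of $K$ and add the new edges to $G$. There are at most $\OPT$ of them, because one new edge raises the matching number by at most one. Next we choose a hub $H$ on $q$ edges of $M$ and add the at most $2q^2$ missing edges of $K[H]$. Let $G'$ denote the current graph.

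Let $\mathcal F$ be the family of all $k$-element subsets of $E(K)$ that meet $M$, and put
\[
\Phi(G')=\sum_{F\in\mathcal F}\df(G'-F).
\]
As long as $\Phi(G')>0$, we add to $G'$ an edge of $K$ that decreases $\Phi$ the most. Each step takes time $n^{O(k)}$. When $\Phi(G')=0$, the graph $G'$ is $k$-robust: the sets in $\mathcal F$ are handled by Lemma~\ref{lem:zero}, and all other $k$-element sets leave $M$ intact.

It remains to count the steps. By Lemma~\ref{lem:few}, we initially have
\[
\Phi(G')\le 2k\cdot\frac n2\cdot\Bigl(\frac{n^2}2\Bigr)^{k-1}\le n^{2k-1}.
\]
Adding an edge never increases a deficiency. We sum Lemma~\ref{lem:progress} over $\mathcal F$ and average over the edges of $K$ between $R$ and $H$. Since $|R|\le2\,\OPT$ and $h\ge q$, one of these edges decreases $\Phi$ by at least
\[
\frac{h-3k}{h|R|}\,\Phi(G')\ \ge\ \frac{1-3/\lambda}{2\,\OPT}\,\Phi(G').
\]
As $\Phi$ is integral, the number of steps is at most $1+\frac{\lambda}{\lambda-3}(4k-2)\,\OPT\ln n$. The theorem follows from $\frac{\lambda}{\lambda-3}\le1+3\ln^{-1/3}n$ and~\eqref{eq:hubcost}.
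\end{proof}

\section{Small Hall Violators}\label{sec:gadget}

A \emph{gadget} consists of a bipartite graph between \emph{items} and \emph{resources}, a set $T$ of \emph{positions} and an alphabet $\Sigma$. Each item $i$ \emph{carries} a partial map $\alpha_i$ from $T$ to $\Sigma$. A set of items is \emph{deficient} if it has at most $k$ members and fewer neighbors than members. A \emph{line} of a grid $[d]^m$ is a set of $d$ points obtained by fixing all coordinates but one. The aim of this section is the following result.

\begin{proposition}\label{prop:gadget}
For every sufficiently large $k$ one can compute integers $a\ge2$ and $2\le m\le\log k$ with
\[
a\le2^{O(\sqrt{\log k\log\log k})}\qquad\text{and}\qquad a^m\ge k\cdot2^{-O(\sqrt{\log k\log\log k})}
\]
such that the following holds. Given $N$, one can construct in time $O_k(N^{O(a)})$ a gadget with $T=[a]^m$, with $|\Sigma|\ge N$ and with $O_k(N^a)$ items and resources, which has two properties.
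\begin{enumerate}
\item Every deficient set $D$ has exactly $k$ items. Moreover, there is a map $\sigma\colon T\to\Sigma$ such that, for every line of $T$, some item of $D$ carries the restriction of $\sigma$ to that line.
\item For every $\sigma\colon T\to\Sigma$ there is a deficient set all of whose items carry restrictions of $\sigma$.
\end{enumerate}
\end{proposition}

For every $k\ge1$ there is also a \emph{trivial gadget}, which has both properties with $a=m=1$. For each of $N$ symbols it has $k$ items that carry this symbol and are all adjacent to $k-1$ resources of their own.

\subsection{Products of Multiplicity Codes}

Let $k$ be large and put
\[
m=\Bigl\lceil\sqrt{\tfrac{\log k}{\log\log k}}\Bigr\rceil,\quad
b=\lfloor\log_2k\rfloor+1,\quad
d=\Bigl\lfloor\bigl(\tfrac k{2m}\bigr)^{1/m}\Bigr\rfloor,\quad
a=\Bigl\lfloor\frac d{8m^2b^2}\Bigr\rfloor .
\]
Then $\log d=\Theta(\sqrt{\log k\log\log k})$. Hence $a\ge d/(16m^2b^2)\ge2$ and
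\[
a^m\ge\frac{k}{2m\,(32m^2b^2)^m},
\]
which gives the bounds on $a$ and $a^m$ in Proposition~\ref{prop:gadget}. The grid $[d]^m$ has $p=md^{m-1}$ lines, and
\begin{equation}\label{eq:par}
(d+1)p\le k<2^b,\qquad d\ge8m^2b^2a .
\end{equation}
By Bertrand's postulate there is a prime $P>k^2$ with $N\le P^{b^m}=O_k(N)$. We work over $\F=\F_P$ and regard $[d]$ as a subset of $\F$. Note that $ab\le d<P$.

The \emph{jet} of a polynomial $f\in\F[X]$ at $x$ is $(f(x),f'(x),\dots,f^{(b-1)}(x))$. The next lemma says that the jets of a small set of polynomials rarely collide. Its proof is in the appendix.

\begin{lemma}[cf.~\cite{KT}]\label{lem:jets}
Let $\mathcal C$ be a set of $\mu\le p$ polynomials of degree less than $ab$. If $n_x$ denotes the number of distinct jets of members of $\mathcal C$ at $x$, then $\sum_{x\in[d]}(\mu-n_x)\le ab^2\mu$.
\end{lemma}

Let $A=\{0,\dots,b-1\}^m$ and $\Sigma=\F^A$. Let $\ell$ be a line of $[d]^m$ in direction $i$. A \emph{word} on $\ell$ is a family $w=(w_\beta)$ of univariate polynomials of degree less than $ab$, indexed by the $\beta\in A$ with $\beta_i=0$. There are $|\Sigma|^a$ words on $\ell$. The \emph{symbol} $w(x)\in\Sigma$ of $w$ at $x\in\ell$ has the entry $w_\beta^{(j)}(x_i)$ at the index $\beta+je_i$, for $0\le j<b$.

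We call the pairs in $[d]^m\times\Sigma$ \emph{nodes}. A \emph{block} is a pair $(\ell,w)$ of a line and a word on it. It \emph{covers} the $d$ nodes $(x,w(x))$ with $x\in\ell$. A set of blocks is \emph{consistent with} $\sigma\colon[d]^m\to\Sigma$ if it contains exactly one block $(\ell,w)$ for each line $\ell$, and $w(x)=\sigma(x)$ for all these blocks and all $x\in\ell$. Such a set has $p$ blocks and covers $d^m$ nodes.

\begin{fact}\label{fact:interpolate}
Every map $[a]^m\to\Sigma$ extends to a map $\sigma\colon[d]^m\to\Sigma$ with which some set of blocks is consistent.
\end{fact}
\begin{proof}
A polynomial of degree less than $ab$ is determined by its jets at $1,\dots,a$. So the linear map that sends it to these jets is bijective. By taking the $m$-th tensor power of this map, we find $f\in\F[X_1,\dots,X_m]$ of degree less than $ab$ in each variable such that $\sigma(x):=(\partial^\beta f(x))_{\beta\in A}$ takes the prescribed values on $[a]^m$. On each line $\ell$, choose the word whose member $w_\beta$ is the restriction of $\partial^\beta f$ to $\ell$.
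\end{proof}

\subsection{An Isoperimetric Inequality}

We show that the consistent sets are the only sets of $p$ blocks that cover as few as $d^m$ nodes.

\begin{lemma}\label{lem:iso}
Every set of $p$ blocks covers at least $d^m$ nodes. If it covers exactly $d^m$ nodes, then it is consistent with some $\sigma\colon[d]^m\to\Sigma$.
\end{lemma}
\begin{proof}
Let $\mu_\ell$ be the number of chosen blocks on the line $\ell$, and let $z$ be the number of lines with $\mu_\ell=0$. The average of $\mu_\ell$ over all lines is $1$, so
\[
z=\sum_{\ell:\,\mu_\ell\ge2}(\mu_\ell-1).
\]
For $x\in[d]^m$ put $\rho(x)=\max_{\ell\ni x}\mu_\ell$. We compare the number of covered nodes with $\sum_x\rho(x)$.

\begin{claim}\label{cl:loss}
At least $\sum_x\rho(x)-2ab^2z$ nodes are covered.
\end{claim}
Let $n_{\ell,x}$ be the number of distinct symbols at $x$ of the chosen words on $\ell$. The number of covered nodes with first entry $x$ is at least
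\[
\max_{\ell\ni x}n_{\ell,x}\ \ge\ \rho(x)-\sum_{\ell\ni x}(\mu_\ell-n_{\ell,x}).
\]
Lines with $\mu_\ell\le1$ contribute nothing to the last sum. Let $\mu_\ell\ge2$. Choose coefficients $c_\beta\in\F$ uniformly at random, and map each chosen word $w$ on $\ell$ to the polynomial $\sum_\beta c_\beta w_\beta$. Two distinct words have the same image with probability at most $1/P$. Since $\binom p2<P$, some choice of coefficients gives $\mu_\ell$ distinct images. Words with the same symbol at $x$ have images with the same jet at $x_i$, where $i$ is the direction of $\ell$. Hence Lemma~\ref{lem:jets} gives
\[
\sum_{x\in\ell}(\mu_\ell-n_{\ell,x})\le ab^2\mu_\ell\le2ab^2(\mu_\ell-1).
\]
Summing over the lines proves the claim.

\begin{claim}\label{cl:gain}
$\sum_x\rho(x)\ge d^m+\dfrac{dz}{m(m+1)}$.
\end{claim}
We use the standard canonical paths in the grid. Choose $x,y\in[d]^m$ independently and uniformly, and let $\ell$ be a uniformly random line through $y$. Then $\ell$ is uniform among all lines and independent of $x$. Put $\gamma=\E\rho(x)-1$. We have $\gamma=\E[\rho(y)-\mu_\ell]\ge0$.

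For $0\le i\le m$ let $x^i=(y_1,\dots,y_i,x_{i+1},\dots,x_m)$. Each $x^i$ is uniformly distributed. For $i\ge1$ let $\ell_i$ be the line in direction $i$ through $x^{i-1}$. It contains $x^i$, so $\rho(x^i)\ge\mu_{\ell_i}$. Therefore
\[
\rho(x)-\mu_\ell\ \le\ \sum_{i=1}^m\bigl(\rho(x^{i-1})-\mu_{\ell_i}\bigr)+\bigl(\rho(y)-\mu_\ell\bigr).
\]
The right-hand side is nonnegative. Its expectation is $(m+1)\gamma$, because $\sum_i\E\mu_{\ell_i}=m$. We multiply the left-hand side by the indicator of the event $\mu_\ell=0$ and take expectations. By independence,
\[
(m+1)\gamma\ \ge\ \frac zp\,\E\rho(x)\ \ge\ \frac zp .
\]
Since $\sum_x\rho(x)=d^m(1+\gamma)$ and $p=md^{m-1}$, the claim follows.

\medskip
By~\eqref{eq:par} we have $d/(m(m+1))\ge4ab^2$. So the two claims show that at least $d^m+2ab^2z$ nodes are covered. If exactly $d^m$ are covered, then $z=0$ and each line has one block. Then every point is the first entry of at least one covered node, and hence of exactly one. These nodes define $\sigma$.
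\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
The resources are the nodes together with $k-d^m-1$ \emph{core} resources. For each block $(\ell,w)$ we create $d+1$ items, called its \emph{twins}. They are adjacent to the nodes covered by the block, and they carry the map $x\mapsto w(x)$ on $\ell\cap T$. We also create $k-(d+1)p$ \emph{filler} items that carry the empty map. All items are adjacent to all core resources. By~\eqref{eq:par} these numbers are nonnegative, and the gadget has $O_k(|\Sigma|^a)=O_k(N^a)$ items and resources.

For Property~2, apply Fact~\ref{fact:interpolate} to $\sigma$. Take all twins of the resulting $p$ blocks and all fillers. These are $k$ items with $k-1$ neighbors.

For Property~1, let $D$ be a deficient set of $k-u$ items, where $u\ge0$. Suppose that $D$ contains twins of exactly $j$ blocks. Since $D$ is adjacent to the whole core and has at most $k-u-1$ neighbors, these blocks cover at most $d^m-u$ nodes. Counting items gives $k-u\le(d+1)j+k-(d+1)p$, that is, $u\ge(d+1)(p-j)$.

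If $j<p$, we add $p-j$ arbitrary further blocks. The resulting $p$ blocks cover at most $d^m-u+d(p-j)<d^m$ nodes, contrary to Lemma~\ref{lem:iso}. So $j\ge p$. Applying Lemma~\ref{lem:iso} to $p$ of the $j$ blocks shows that $u=0$ and that these blocks are consistent with some map. Its restriction to $T$ is the required $\sigma$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{From Gadgets to Graphs}

Suppose that we are given items and resources such that every deficient set has exactly $k$ items. Suppose also that we are given a set of \emph{switches}, each of which \emph{serves} some of the items. Let $r=k+1$. We construct a bipartite graph $G$ with sides $U$ and $W$.
\begin{itemize}
\item For each resource we create a \emph{box}, which is a complete bipartite graph with $r$ vertices in $U$ and $r+1$ vertices in $W$.
\item For each switch we create a box with $r$ vertices on each side, and a \emph{spare} vertex in $W$.
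\item For each item $i$ we create a \emph{private edge} $u_iw_i$ with $u_i\in U$ and $w_i\in W$. We join $u_i$ to all $W$-vertices in the boxes of its resources and of the switches that serve it.
\item We add $r$ further vertices to $W$. Finally, we add \emph{dummy} vertices to $U$ until $|U|=|W|$, and we join each dummy to all of $W$.
\end{itemize}

\begin{lemma}\label{lem:graph}
The graph $G$ has the following properties.
\begin{enumerate}
\item It is $(k-1)$-robust.
\item Let $Z$ be a set of switches such that every deficient set has an item served by a member of $Z$. Then $G$ can be made $k$-robust by adding $|Z|$ edges between $U$ and $W$.
\item Let $L$ be any set of new edges such that $G+L$ is $k$-robust, and let $D$ be deficient. Then for some $i\in D$, an edge of $L$ has an end at $u_i$ or in a box joined to $u_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each switch in $Z$, we add an edge from a $U$-vertex of its box to its spare vertex. Let $F$ be a set of at most $k$ edges, and let $D_F$ be the set of items whose private edge is in $F$. There are at least $r$ dummies. By Fact~\ref{fact:complete}, it therefore suffices to cover the other vertices of $U$ by a matching that avoids $F$. The items outside $D_F$ use their private edges.

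Suppose first that $D_F$ has no deficient subset. By Hall's theorem we can assign distinct adjacent resources to its items. Each box, together with the vertex $u_i$ of the item assigned to it if there is one, contains a $K_{r,r}$ or a $K_{r+1,r+1}$ through all its $U$-vertices. These subgraphs are disjoint, and Fact~\ref{fact:complete} applies to each of them. No new edge is used. This case always occurs if $|F|<k$, which proves Statement~1.

Otherwise $D_F$ is itself deficient, and $F$ consists of its $k$ private edges. Some $i\in D_F$ is served by a switch in $Z$. We use the new edge of this switch, and we match $u_i$ and the other $r-1$ vertices of $U$ in its box to the $W$-vertices of the box. The remaining $k-1$ items of $D_F$ are handled as before. This proves Statement~2.

For Statement~3, delete the private edges of $D$. Let $Y\subseteq U$ consist of the vertices $u_i$ with $i\in D$ and the $U$-vertices of all boxes joined to them. If no edge of $L$ has an end in $Y$, then $Y$ is independent and its neighbors are the $W$-vertices of these boxes. At most $k-1$ of the boxes belong to resources. So $Y$ has fewer than $|Y|$ neighbors, and there is no perfect matching.
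\end{proof}

\subsection{Hardness of Approximation}

We combine two known gap reductions. Both run in polynomial time and start from a 3-CNF formula $\varphi$.

\begin{fact}[\cite{RS,DS}]\label{fact:sc}
There are absolute constants $c_1,C_1>0$ such that a formula $\varphi$ of sufficiently large length $s$ can be mapped to a \textsc{Set Cover} instance $(X,\mathcal S)$ with $|X|+|\mathcal S|\le s^{C_1}$ and a positive integer $\tau_1\le|\mathcal S|$ with the following property. If $\varphi$ is satisfiable, there is a cover of size at most $\tau_1$. Otherwise every cover has size at least $c_1\tau_1\ln s$.
\end{fact}

\begin{fact}[\cite{DGKR}]\label{fact:vc}
For every fixed $t\ge3$, a formula $\varphi$ can be mapped to a $t$-uniform hypergraph $\mathcal H$ and a positive integer $\tau_2\le|V(\mathcal H)|$ with the following property. If $\varphi$ is satisfiable, $\mathcal H$ has a vertex cover of size at most $\tau_2$. Otherwise every vertex cover has size at least $t\tau_2/2$.
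\end{fact}

Fact~\ref{fact:vc} also holds for $t=1$, with a single hyperedge and $\tau_2=1$. Our gadget allows us to multiply the two gaps.

\begin{theorem}\label{thm:hard}
There is a positive function $g$ with $g(k)\ge k\cdot2^{-O(\sqrt{\log k\log\log k})}$ as $k\to\infty$ such that the following holds unless $\mathrm P=\mathrm{NP}$. For no fixed $k\ge1$ does either variant of \fma\ admit a polynomial-time $g(k)\ln n$-factor approximation algorithm. This remains true if $G$ is bipartite and $(k-1)$-robust.
\end{theorem}
\begin{proof}
We use the gadget of Proposition~\ref{prop:gadget} if $k$ is large, and the trivial gadget otherwise. Let $t=|T|=a^m$. Given $\varphi$, compute $\mathcal H$ and $\tau_2$ by Fact~\ref{fact:vc}. Then pad $\varphi$ to a length $s\ge|V(\mathcal H)|+|E(\mathcal H)|$ and compute $(X,\mathcal S)$ and $\tau_1$ by Fact~\ref{fact:sc}. Put
\[
B=\tfrac14\,c_1t\,\tau_1\tau_2\ln s .
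\]
Build the gadget with $N=|X|$ and fix a surjection $\psi\colon\Sigma\to X$.

For each hyperedge $e$ we take $\lceil2B\rceil$ disjoint copies of the gadget, and in each of them we identify $T$ with $e$. A deficient set in the disjoint union has a deficient subset within one copy. So it has exactly $k$ items and lies in that copy. We create a switch for each pair $(v,S)\in V(\mathcal H)\times\mathcal S$. It serves the item $i$ if $\alpha_i(v)$ is defined and $\psi(\alpha_i(v))\in S$. Let $G$ be the graph of Lemma~\ref{lem:graph}.

\setcounter{claim}{0}
\begin{claim}
If $\varphi$ is satisfiable, then $\OPT\le\tau_1\tau_2$ in both variants.
\end{claim}
Let $C$ be a minimum vertex cover and $\mathcal S^*$ a minimum set cover, and put $Z=C\times\mathcal S^*$. Consider a deficient set $D$ in a copy for the hyperedge $e$, and let $v\in C\cap e$. By Property~1 of the gadget, $\alpha_i(v)$ is defined for some $i\in D$. Some $S\in\mathcal S^*$ contains $\psi(\alpha_i(v))$, so $(v,S)$ serves $i$. Now apply Statement~2 of Lemma~\ref{lem:graph}.

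\begin{claim}
If $\varphi$ is unsatisfiable, then $\OPT\ge B$ in both variants.
\end{claim}
Suppose that $L$ is a solution with $|L|<B$. Call a switch \emph{selected} if an edge of $L$ has an end in its box. Let $C$ be the set of all $v\in V(\mathcal H)$ such that the sets $S$ with $(v,S)$ selected cover $X$. We show that $C$ is a vertex cover.

Assume that $e\cap C=\emptyset$ for some hyperedge $e$. For each $v\in e$, choose $\sigma(v)\in\Sigma$ such that $\psi(\sigma(v))$ lies in no set $S$ with $(v,S)$ selected. Since $L$ has fewer than $2B$ ends, there is a copy for $e$ whose item vertices and resource boxes contain no end of $L$. By Property~2, this copy has a deficient set whose items carry restrictions of $\sigma$. None of these items is served by a selected switch. This contradicts Statement~3 of Lemma~\ref{lem:graph}.

So $C$ is a vertex cover, and at least $(t\tau_2/2)(c_1\tau_1\ln s)=2B$ switches are selected. But at most $2|L|<2B$ switches are selected, a contradiction.

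\medskip
The construction is polynomial for fixed $k$, and $n=O_k(s^{C_2a})$ for an absolute constant $C_2$. For large $s$ we thus have $\ln n\le(C_2+1)a\ln s$, and the gap is
\[
\frac B{\tau_1\tau_2}\ \ge\ \frac{c_1}{4(C_2+1)}\cdot\frac ta\cdot\ln n .
\]
We put $g(k)=c_1t/(5(C_2+1)a)$. The bound on $g$ follows from Proposition~\ref{prop:gadget}.
\end{proof}

\subsection{A Lower Bound on the Running Time}

A binary constraint satisfaction problem (CSP) on a graph $\Gamma$ has a variable for each vertex, a finite domain, and a constraint for each edge. We use the following theorem of Marx.

\begin{fact}[\cite{Marx}]\label{fact:marx}
Let $\mathcal G$ be a recursively enumerable class of graphs of unbounded treewidth. Unless ETH fails, there is no algorithm that decides the binary CSP instances $I$ on graphs $\Gamma\in\mathcal G$ in time $f(\Gamma)\,|I|^{o(w/\log w)}$, where $w$ is the treewidth of $\Gamma$ and $f$ is any function.
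\end{fact}

\begin{theorem}\label{thm:eth}
Assume ETH, let $\varepsilon>0$, and let $f$ be any function. No algorithm decides in time $f(k)\,n^{k^{1-\varepsilon}}$ whether a given bipartite graph is $k$-robust. In particular, no algorithm with this running time approximates either variant of \fma\ within any factor.
\end{theorem}
\begin{proof}
For large $k$, let $a$ and $m$ be as in Proposition~\ref{prop:gadget}. Let $\Gamma_k$ be the graph on $T=[a]^m$ in which two points are adjacent if they lie on a common line.

We first bound its treewidth $w$. There is a set $S$ of at most $w+1$ vertices such that each component of $\Gamma_k-S$ has at most $|T|/2$ vertices. For independent uniform $x,y\in T$, define the walk $x^0,\dots,x^m$ from $x$ to $y$ as in the proof of Lemma~\ref{lem:iso}. It meets $S$ with probability at least $1/2$. Each $x^i$ is uniform, so this probability is at most $(m+1)|S|/|T|$. Hence $w+1\ge a^m/(2m+2)=k^{1-o(1)}$.

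Now let $I$ be a binary CSP instance on a graph in the class $\{\Gamma_k\}$, and find the least $k$ that gives this graph. Let $N$ be the size of the domain. Build the gadget and fix a surjection $\psi$ from $\Sigma$ onto the domain. Delete every item $i$ for which the partial assignment $\psi\circ\alpha_i$ violates a constraint.

If $I$ is satisfiable, then Property~2 gives a deficient set of remaining items. Conversely, suppose that such a set exists, and let $\sigma$ be the map from Property~1. Every edge of $\Gamma_k$ lies in a line, so $\psi\circ\sigma$ satisfies $I$.

Construct $G$ from the remaining items and the resources, without switches. By Lemma~\ref{lem:graph}, $G$ is $k$-robust if and only if no deficient set remains, that is, if and only if $I$ is unsatisfiable. Since $G$ has $O_k(N^a)$ vertices, an algorithm as in the theorem would decide $I$ in time $f'(k)\,|I|^{O(ak^{1-\varepsilon})}$ for some function $f'$. As $a=k^{o(1)}$, the exponent is $o(w/\log w)$. This contradicts Fact~\ref{fact:marx}.

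Finally, an approximation algorithm returns the empty set if and only if $G$ is $k$-robust.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined, up to factors $k^{o(1)}$, how the approximation factor and the exponent of the running time depend on the number of failures. The answer is the same for bipartite and for general graphs.

We have not proved that the optimal factor is $\Theta(k\log n)$. Our bounds differ by a factor $2^{O(\sqrt{\log k\log\log k})}$. The loss comes from the rate of the product code and from the length of its lines. Any gadget as in Proposition~\ref{prop:gadget} with $\Omega(k)$ positions and with size $O_k(N^{O(1)})$ would close the gap in the approximation factor. We also leave open whether the exact algorithms of~\cite{HMS} for chordal-bipartite graphs and for graphs of bounded treewidth extend to $k\ge2$.

\appendix
\section{Omitted Proofs}

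\subsection{Proof Omitted from Section~\ref{sec:hub}}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $M_0$ be the set of edges of $M\setminus F$ that lie outside $H$. It is a matching of $G'-F$, and the set $Y$ of vertices of $V\setminus H$ that it misses has size at most $2k$. This proves the first statement.

The components of the symmetric difference of $N$ and $M_0$ are alternating paths and cycles. At most $2k$ of the paths have an end in $Y$. Let $N'$ be the matching that agrees with $N$ on these paths and with $M_0$ elsewhere.

Let $v\in V\setminus H$ be covered by $N$. If $v$ lies on one of the chosen paths, then its $N$-edge belongs to $N'$. Otherwise $v\notin Y$, and its $M_0$-edge belongs to $N'$. So $N'$ covers $v$.

Finally, $M_0$ misses all of $H$. Hence a vertex of $H$ that is covered by $N'$ is an end of a chosen path whose other end is in $Y$. There are at most $2k$ such vertices.
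\end{proof}

\subsection{Proof Omitted from Section~\ref{sec:gadget}}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
For $Q\in\F[Y_0,\dots,Y_{b-1}]$ and $f\in\F[X]$ write
\[
Q[f]=Q(f,f',\dots,f^{(b-1)})\in\F[X].
\]
If $Q$ is multilinear and $f\in\mathcal C$, then $Q[f]$ has degree less than $ab^2\le d$.

By~\eqref{eq:par}, the members of $\mathcal C$ have at most $dp<2^b$ jets at the points of $[d]$. The multilinear polynomials in $b$ variables form a space of dimension $2^b$. So some multilinear $Q_0\ne0$ vanishes on all these jets. For $f\in\mathcal C$, the polynomial $Q_0[f]$ then has $d$ roots and is therefore zero.

As long as $Q_i$ is not constant, let $h_i$ be the largest index of a variable that occurs in it, and write
\[
Q_i=Y_{h_i}Q_{i+1}+R_i ,
\]
where $Q_{i+1}\neq0$ and $R_i$ involve only variables of index less than $h_i$. The sequence ends with a nonzero constant. For $f\in\mathcal C$, let $i(f)$ be the least $i\ge0$ such that $Q_{i+1}[f]\ne0$. Then $Q_j[f]=0$ for all $j\le i(f)$. Call $x\in[d]$ \emph{good} for $f$ if $Q_{i(f)+1}[f]$ does not vanish at $x$. Each $f\in\mathcal C$ has at least $d-ab^2$ good points.

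We claim that distinct $f,g\in\mathcal C$ have distinct jets at any point $x$ that is good for both. Suppose not, and assume that $i:=i(f)\le i(g)$. Then $Q_i[f]=Q_i[g]=0$. Writing $h=h_i$, we obtain
\begin{equation}\label{eq:ode}
0=(f-g)^{(h)}\,Q_{i+1}[f]+g^{(h)}\bigl(Q_{i+1}[f]-Q_{i+1}[g]\bigr)+\bigl(R_i[f]-R_i[g]\bigr).
\end{equation}
Let $\nu$ be the multiplicity of $x$ as a root of $f-g$. The jets agree, so $b\le\nu<ab<P$. Consequently $(f-g)^{(j)}$ vanishes at $x$ to order exactly $\nu-j$ for all $j<b$.

Since $x$ is good for $f$, the first term of~\eqref{eq:ode} vanishes at $x$ to order exactly $\nu-h$. The other two terms lie in the ideal generated by the polynomials $(f-g)^{(j)}$ with $j<h$. So they are zero or vanish at $x$ to order at least $\nu-h+1$. This contradicts~\eqref{eq:ode} and proves the claim.

It follows that $n_x$ is at least the number of members of $\mathcal C$ for which $x$ is good. Hence $\sum_{x\in[d]}n_x\ge\mu(d-ab^2)$.
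\end{proof}

\end{document}
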